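\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,array}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}

\newcommand{\FF}{\mathcal{F\!F}}
\newcommand{\GR}{\mathcal{GR}_4}
\newcommand{\RW}{\mathrm{RW}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\lt}[1]{\langle #1\rangle}

\tikzset{baseline={([yshift=-3.5pt]current bounding box.center)},
  level distance=0.8cm, sibling distance=3em,
  wn/.style={inner sep=1.5pt, fill=blue!10, rounded corners},
  rn/.style={inner sep=1.5pt, fill=red!75, rounded corners}}

\title[Red and white trees and a free semigroup]
{Formal fractions, red and white trees,\\ and a free semigroup}
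\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Chapoton, Hivert and Novelli proved that three set-operads are
  isomorphic: an operad generated by four formal fractions, an operad
  presented by eight quadratic relations, and the operad of recursively
  labelled red and white trees. We give a short proof, which uses neither
  rewriting nor enumeration. The eight relations express the associativity
  of one product on two copies of the operad, and two copies of the set of
  trees form a free semigroup.
\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

The three generators of the tridendriform operad \cite{LR} and their sum can
be realized as fractions. Under composition alone, these four fractions
generate a set-operad $\FF_4$. The main theorem of \cite{CHN} describes it in
two ways: as an operad $\GR$ given by generators and relations, and as an
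operad $\RW$ of bicolored trees.

The proof in \cite{CHN} has several stages. The relations are oriented, and
confluence is checked on sixteen pentagons. One case analysis establishes the
operad axioms for trees, and another shows that the trees of size two generate
$\RW$. The relations are checked on trees, and two generating series are
computed and compared. Finally, an explicit map $\Phi$ embeds the trees into
the fractions. Giraudo later realized $\FF_4$ inside an operad of noncrossing
cliques, whose presentation he also obtains by rewriting \cite{Gi}.
\bigskip

Of these stages we keep only the last one. The others are replaced by a
remark on colors. A tree gives rise to two words: the list of the labels and
sub-trees found at its root, and the word whose only letter is the tree
itself. Every word arises once in this way, and the coloring rule says that
exactly one of the two words consists of white trees. Hence
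$\RW\times\{0,1\}$ is a free semigroup. Its associativity is the set of eight
relations, and its freeness provides an inverse to the resulting morphism
$\GR\to\RW$.

Several ingredients are borrowed. The map $\Phi$, the idea of studying it node
by node, and the reading of a root as a list are in \cite{CHN}, where the
lists serve for counting. The uniform way in which we write the relations, and
its link with an ordinary associative product, are a special case of Aguiar's
associative algebras relative to a semigroup \cite[Definition~2.1]{Ag}. Foissy
studied the operads of these algebras by rewriting \cite[Section~1.2]{Fo}. A
product on two copies of a dendriform algebra appears in \cite{GK}. Our
recursion on words is the usual one for free semigroups with an operator
\cite{Guo}, and the use of two colors to obtain presentations is close in
spirit to \cite{CG}. What is added here is the identification of the colored
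trees with this semigroup, and the proof that follows from it. No result of
these articles is assumed.
\bigskip

Section~\ref{sec.background} contains the definitions of the three objects. In
Section~\ref{sec.words}, we translate trees and their compositions into words.
In Section~\ref{sec.fractions}, we embed the trees into the fractions. In
Section~\ref{sec.relations}, we obtain the presentation and conclude.

\section{Background}
\label{sec.background}

All operads are non-symmetric set-operads, and we also write $P$ for the
disjoint union of the components $P(n)$, $n\geq1$, of an operad $P$. The
letters $\alpha,\beta,\gamma,\varepsilon$ denote elements of $\{0,1\}$, and
$\alpha\beta$ is the usual product.

In a composition $X\circ_i Y$ with $Y$ of arity $n$, the indices of $Y$ are
increased by $i-1$, so that they fill the interval
\[
  J=\{i,\dots,i+n-1\},
\]
and the indices of $X$ larger than $i$ are increased by $n-1$.

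\subsection{Formal fractions}

Let $\FF(n)$ be the free abelian group, written multiplicatively, on the
symbols $[S]$, for $S$ a non-empty subset of $\{1,\dots,n\}$. Composition is
given by
\begin{equation}
  \label{eq.ff}
  F\circ_i G=[J]\,\widehat F\,G',
\end{equation}
where $G'$ is $G$ renumbered, and $\widehat F$ is $F$ renumbered, with the
index $i$ replaced by all of $J$ in every symbol. This is an operad with unit
$1/[1]$. Indeed, both sides of either associativity axiom for $F,G,H$ are the
product of the three renumbered fractions and of $[J][K]$, where $J$ and $K$
are the intervals finally occupied by the inputs of $G$ and of $H$.

\begin{definition}
  The operad $\FF_4$ is the sub-operad of $\FF$ generated by
  \[
    F_{0,0}=\frac1{[12]},\quad F_{0,1}=\frac1{[2][12]},\quad
    F_{1,0}=\frac1{[1][12]},\quad F_{1,1}=\frac1{[1][2]}.
  \]
\end{definition}

\subsection{The eight relations}

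\begin{definition}
  The operad $\GR$ has four binary generators $\circ,\prec,\succ,\odot$,
  subject to the relations below.
\end{definition}
\[
\begin{array}{c@{\quad}l@{\qquad}c@{\quad}l}
  \scriptstyle 000 & (x\circ y)\circ z=x\circ(y\circ z) &
  \scriptstyle 100 & (x\succ y)\circ z=x\succ(y\circ z)\\[2pt]
  \scriptstyle 001 & (x\circ y)\prec z=x\circ(y\prec z) &
  \scriptstyle 101 & (x\succ y)\prec z=x\succ(y\prec z)\\[2pt]
  \scriptstyle 010 & (x\prec y)\circ z=x\circ(y\succ z) &
  \scriptstyle 110 & (x\odot y)\succ z=x\succ(y\succ z)\\[2pt]
  \scriptstyle 011 & (x\prec y)\prec z=x\prec(y\odot z) &
  \scriptstyle 111 & (x\odot y)\odot z=x\odot(y\odot z)
\end{array}
\]
Let us rename $\circ,\prec,\succ,\odot$ as $*_{0,0},*_{0,1},*_{1,0},*_{1,1}$,
in this order. The relation marked with the digits $\alpha,\beta,\gamma$ then
reads
\begin{equation}
  \label{eq.rel}
  (x*_{\alpha,\beta}y)*_{\alpha\beta,\gamma}z
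  =x*_{\alpha,\beta\gamma}(y*_{\beta,\gamma}z).
\end{equation}

\subsection{Red and white trees}

Consider a rooted tree, with unordered children, among whose nodes the labels
$1,\dots,n$ are distributed. A node may carry any number of labels, but an
empty node is required to have two or more children. Colors are assigned from
the leaves to the root: a node is \emph{red} if it is empty and has only white
children, and \emph{white} otherwise. The color of a tree is that of its root.
For a node $z$, let $S(z)$ be the set of labels in the sub-tree rooted at $z$.

\begin{definition}
  The set $\RW(n)$ consists of the trees as above that are \emph{recursively
  labelled}, meaning that every $S(z)$ is an interval. The only element of
  $\RW(1)$ is denoted by $e$.
\end{definition}

To form $T\circ_i U$, delete the label $i$ from the node $z$ of $T$ that
carries it, renumber, and apply one of the following rules.
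\begin{itemize}
\item[(W)] If $U$ is white, its root is merged with $z$, which receives its
  labels and its children.
\item[(R1)] If $U$ is red and $T=e$, the result is $U$.
\item[(R2)] If $U$ is red and $z$ has a child or another label, the root of
  $U$ becomes a child of $z$.
\item[(R3)] If $U$ is red, in the remaining case, the leaf $z$ is deleted and
  the children of the root of $U$ become children of the parent of $z$.
\end{itemize}
These are the rules of \cite{CHN}. That they preserve $\RW$ and make it an
operad is part of what we shall prove.

\section{Red and white trees as words}
\label{sec.words}

\subsection{The two words of a tree}

Let $\W$ be the free semigroup of non-empty words on the alphabet made of a
letter $\bullet$ and one letter $\lt T$ for each $T\in\RW$.

Let $T\in\RW(n)$. The labels of the root, taken one by one, and the sets
$S(z)$ of its children cut $\{1,\dots,n\}$ into intervals. Read them from left
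to right, writing $\bullet$ for a label and $\lt U$ for a child whose
sub-tree, renumbered from $1$, is $U$. This gives a word $\ell(T)$. For
example,
\[
  \ell\left(\,
  \begin{tikzpicture}
    \node[wn]{$\scriptstyle\{3\}$}
      child{node[wn]{$\scriptstyle\{1,2\}$}}
      child[missing]
      child{node[rn]{$\scriptstyle\{\}$}
        child{node[wn]{$\scriptstyle\{4\}$}}
        child{node[wn]{$\scriptstyle\{5\}$}}};
  \end{tikzpicture}\,\right)
  =\left\langle\,
  \begin{tikzpicture}\node[wn]{$\scriptstyle\{1,2\}$};\end{tikzpicture}
  \,\right\rangle\ \bullet\ \left\langle\,
  \begin{tikzpicture}
    \node[rn]{$\scriptstyle\{\}$}
      child{node[wn]{$\scriptstyle\{1\}$}}
      child{node[wn]{$\scriptstyle\{2\}$}};
  \end{tikzpicture}\,\right\rangle.
\]
The \emph{word of a node} is obtained by applying $\ell$ to its renumbered
sub-tree.

For $w\in\W$, set $\chi(w)=1$ if all letters of $w$ are white trees, and
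$\chi(w)=0$ otherwise, so that $\chi(vw)=\chi(v)\chi(w)$. Define two words
$w_0(T)$ and $w_1(T)$ by
\begin{equation}
  \label{eq.table}
  \begin{array}{c|cc}
     & w_0(T) & w_1(T)\\ \hline
    T\text{ white} & \ell(T) & \lt T\\
    T\text{ red} & \lt T & \ell(T)
  \end{array}
\end{equation}
In particular, $w_0(e)=\bullet$ and $w_1(e)=\lt e$.

\begin{lemma}
  \label{lem.words}
  The map $(T,\varepsilon)\mapsto w_\varepsilon(T)$ is a bijection from
  $\RW\times\{0,1\}$ to $\W$, and $\chi(w_\varepsilon(T))=\varepsilon$.
\end{lemma}

\begin{proof}
  A word describes a unique root with its labels and sub-trees, the labels
  being assigned from left to right. This is an element of $\RW$ unless the
  root is empty with a single child, that is, unless the word is a single
  letter $\lt T$. So each word is either $\ell(T)$ or $\lt T$, in exactly one
  way. The coloring rule says that $T$ is red if and only if
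  $\chi(\ell(T))=1$, which gives the values of $\chi$ in \eqref{eq.table}.
\end{proof}

\subsection{Composition as substitution}

Let $T\neq e$, and let $z$ be the node carrying the label $i$. If $z$ has a
child or another label, set $\varepsilon=0$ and $y=z$. Otherwise, set
$\varepsilon=1$ and let $y$ be the parent of $z$. In both cases, the word of
$y$ has at least two letters, and the label $i$ is represented in it by a
letter $w_\varepsilon(e)$.

\begin{lemma}
  \label{lem.subst}
  The tree $T\circ_iU$ is obtained by replacing this letter $w_\varepsilon(e)$
  by the word $w_\varepsilon(U)$. It belongs to $\RW$, and no node changes
  color.
\end{lemma}

\begin{proof}
  If $\varepsilon=0$, the letter $\bullet$ is replaced by $\ell(U)$ in rule
  (W) and by $\lt U$ in rule (R2). If $\varepsilon=1$, the letter $\lt e$ is
  replaced by $\lt U$ in rule (W) and by $\ell(U)$ in rule (R3). These are the
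  four entries of \eqref{eq.table}.

  The new word of $y$ still has at least two letters, so the result is in
  $\RW$. It has the same value of $\chi$ as the old word. Hence $y$ keeps its
  color, and so do its ancestors. The sub-trees of the other nodes are only
  renumbered.
\end{proof}

\section{From trees to formal fractions}
\label{sec.fractions}

Following \cite{CHN}, let $\Phi(T)$ be the product of a factor $1/[S(z)]$ for
each white node $z$ of $T$ and a factor $[S(z)]$ for each red node $z$ other
than the root.

\begin{proposition}
  \label{prop.phi}
  The map $\Phi:\RW\to\FF$ is injective and commutes with compositions.
  Consequently, $\RW$ is an operad with unit $e$.
\end{proposition}

\begin{proof}
  Let $T\in\RW(n)$. The sets $S(z)$ are non-empty. They decrease strictly from
  parent to child, since the parent has a label or a second child, and they
  are disjoint for incomparable nodes. So nothing cancels in $\Phi(T)$, and
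  the sets $S(z)$ are those occurring in $\Phi(T)$, together with
  $\{1,\dots,n\}$. They determine $T$: ancestry is inclusion, and each label
  sits at the smallest set containing it. Thus $\Phi$ is injective.

  We have $e\circ_1U=U$, and $\Phi(e)=1/[1]$ is the unit of $\FF$. For
  $T\neq e$, Lemma~\ref{lem.subst} splits the nodes of $T\circ_iU$ into two
  groups.
  \begin{itemize}
  \item The nodes in the letters of $w_\varepsilon(U)$ contribute
    $[J]^{1-\varepsilon}\,\Phi(U)'$. Indeed, $w_1(U)$ contains all nodes of $U$
    except a red root, and so gives $\Phi(U)'$. Passing to $w_0(U)$ removes a
    white root or adds a red one, which multiplies by $[J]$.
  \item The other nodes contribute $[J]^{\varepsilon}\,\widehat{\Phi(T)}$.
    Indeed, they are the nodes of $T$, with the same colors and root and with
    $i$ replaced by $J$, except that the leaf of factor $1/[i]$ is missing
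    when $\varepsilon=1$.
  \end{itemize}
  By \eqref{eq.ff}, the product is $\Phi(T)\circ_i\Phi(U)$. The operad axioms
  now pass from $\FF$ to $\RW$ by injectivity.
\end{proof}

\section{Generators and relations}
\label{sec.relations}

\subsection{The double of an operad}

Let $P$ be an operad with four chosen elements $g_{\alpha,\beta}\in P(2)$, and
write $a*_{\alpha,\beta}b=(g_{\alpha,\beta}\circ_2b)\circ_1a$ for $a,b\in P$.
The \emph{double} of $P$ is the set $D(P)=P\times\{0,1\}$ with the product and
the \emph{flip}
\[
  (a,\alpha)(b,\beta)=(a*_{\alpha,\beta}b,\ \alpha\beta),
  \qquad
  \overline{(a,\alpha)}=(a,1-\alpha).
\]
Associativity of this product is precisely Equation~\eqref{eq.rel} for all
elements of $P$. It holds if and only if the $g_{\alpha,\beta}$ satisfy the
eight relations, which are the case where $x,y,z$ are the unit. In particular,
$D(\GR)$ is a semigroup.

In $\RW$, we choose the trees $g_{\alpha,\beta}$ defined by
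$\ell(g_{\alpha,\beta})=w_\alpha(e)\,w_\beta(e)$:
\begin{equation}
  \label{eq.gens}
  g_{0,0}=\begin{tikzpicture}\node[wn]{$\scriptstyle\{1,2\}$};\end{tikzpicture}
  \qquad
  g_{0,1}=\begin{tikzpicture}
    \node[wn]{$\scriptstyle\{1\}$} child{node[wn]{$\scriptstyle\{2\}$}};
  \end{tikzpicture}
  \qquad
  g_{1,0}=\begin{tikzpicture}
    \node[wn]{$\scriptstyle\{2\}$} child{node[wn]{$\scriptstyle\{1\}$}};
  \end{tikzpicture}
  \qquad
  g_{1,1}=\begin{tikzpicture}
    \node[rn]{$\scriptstyle\{\}$}
      child{node[wn]{$\scriptstyle\{1\}$}}
      child{node[wn]{$\scriptstyle\{2\}$}};
  \end{tikzpicture}
\end{equation}

\begin{proposition}
  \label{prop.rho}
  There is an isomorphism of operads $\rho:\GR\to\RW$ sending
  $*_{\alpha,\beta}$ to $g_{\alpha,\beta}$.
\end{proposition}

\begin{proof}
  Applying Lemma~\ref{lem.subst} twice gives
  $\ell(T*_{\alpha,\beta}U)=w_\alpha(T)\,w_\beta(U)$. The value of $\chi$ on
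  this word is $\alpha\beta$, so
  \[
    w_{\alpha\beta}(T*_{\alpha,\beta}U)=w_\alpha(T)\,w_\beta(U).
  \]
  Thus the bijection of Lemma~\ref{lem.words} identifies $D(\RW)$ with $\W$.
  The product becomes concatenation, and the flip exchanges $\ell(T)$ and
  $\lt T$. Since concatenation is associative, the eight relations hold in
  $\RW$, and the morphism $\rho$ exists. It induces a map
  \[
    r=\rho\times\mathrm{id}:\ D(\GR)\longrightarrow D(\RW)=\W
  \]
  which preserves products and flips, and sends $(\mathbf 1,0)$ to $\bullet$,
  where $\mathbf 1$ is the unit of $\GR$.

  In the other direction, since $\W$ is free, we may define a morphism of
  semigroups $h:\W\to D(\GR)$ by its values on the letters:
  \[
    h(\bullet)=(\mathbf 1,0),\qquad h(\lt T)=\overline{h(\ell(T))}.
  \]
  This is a recursion on the number of nodes, as the letters of $\ell(T)$ have
  fewer nodes than $T$. By construction, $h$ preserves flips.

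  Under product and flip, $\W$ is generated by $\bullet$, by the same
  recursion. Likewise, $D(\GR)$ is generated by $(\mathbf 1,0)$: any
  $a\neq\mathbf 1$ is of the form $b*_{\alpha,\beta}c$ with $b$ and $c$ of
  smaller arity, and then $(a,0)$ and $(a,1)$ are $(b,\alpha)(c,\beta)$ and
  its flip, in some order. The maps $rh$ and $hr$ preserve products and flips
  and fix these generators, so both are identities. Hence $r$ is bijective,
  and so is $\rho$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[Chapoton, Hivert and Novelli]
  Rules {\rm(W)} and {\rm(R1)--(R3)} make $\RW$ a set-operad, and the maps
  \[
    \GR\xrightarrow{\ \rho\ }\RW\xrightarrow{\ \Phi\ }\FF_4
  \]
  are isomorphisms of set-operads. Their composite sends
  $\circ,\prec,\succ,\odot$ to $F_{0,0}$, $F_{0,1}$, $F_{1,0}$, $F_{1,1}$.
\end{theorem}

\begin{proof}
  By Proposition~\ref{prop.phi}, $\RW$ is an operad and $\Phi$ is an
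  isomorphism onto its image. By Proposition~\ref{prop.rho}, $\rho$ is an
  isomorphism, so the trees $g_{\alpha,\beta}$ generate $\RW$. One reads
  $\Phi(g_{\alpha,\beta})=F_{\alpha,\beta}$ on \eqref{eq.gens}. The image of
  $\Phi$ is therefore $\FF_4$.
\end{proof}

\begin{note}
  The enumeration was not needed, but it follows at once. If $f$ is the
  generating series of $\RW$, the alphabet of $\W$ has series $x+f$, and
  Lemma~\ref{lem.words} gives $2f=(x+f)/(1-x-f)$. This is the equation
  $f=x+2xf+2f^2$ of \cite{CHN}, whose solution begins
  $x+4x^2+24x^3+176x^4+\cdots$.
\end{note}

\begin{thebibliography}{9}

\bibitem{Ag}
M.~Aguiar, \emph{Dendriform algebras relative to a semigroup},
SIGMA \textbf{16} (2020), 066; arXiv:2003.11127.

\bibitem{CG}
F.~Chapoton and S.~Giraudo, \emph{Enveloping operads and bicoloured
noncrossing configurations}, arXiv:1310.4521.

\bibitem{CHN}
F.~Chapoton, F.~Hivert and J.-C.~Novelli, \emph{A set-operad of formal
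fractions and dendriform-like sub-operads}, J. Algebra \textbf{465} (2016),
322--355. We refer to the 2013 version, arXiv:1307.0092.

\bibitem{Fo}
L.~Foissy, \emph{Generalized associative algebras}, arXiv:2104.00908.

\bibitem{Gi}
S.~Giraudo, \emph{Operads of decorated cliques II: Noncrossing cliques},
arXiv:2402.01500.

\bibitem{GK}
V.~Yu.~Gubarev and P.~S.~Kolesnikov, \emph{On embedding of dendriform algebras
into Rota--Baxter algebras}, arXiv:1107.6021.

\bibitem{Guo}
L.~Guo, \emph{Operated semigroups, Motzkin paths and rooted trees},
J. Algebraic Combin. \textbf{29} (2009), 35--62.

\bibitem{LR}
J.-L.~Loday and M.~Ronco, \emph{Trialgebras and families of polytopes},
Contemp. Math. \textbf{346} (2004), 369--398.

\end{thebibliography}

\end{document}
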